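\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=.2ex}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Miy{Miy}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\hgt{ht}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{The Monster is the largest finite simple group\\ with a Majorana representation}
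\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that only finitely many finite simple groups have a Majorana representation, that the Monster is the largest of them, and that its only Majorana representation is the Griess algebra. We also prove that, apart from alternating groups, only finitely many non-abelian simple groups occur as composition factors of Miyamoto groups of finite dimensional Majorana algebras. The proofs use the classification of the finite simple groups, but neither Norton's inequality nor any assumption on the shape of the algebra.
\end{abstract}

\section{Introduction}

The Monster $\M$ was first realized, by Robert Griess, as a group of automorphisms of a commutative algebra \cite{Gri82}. John Conway attached an axis in this algebra to each $2A$-involution \cite{Con85}, and Masahiko Miyamoto showed how to recover the involution from the fusion rule of the axis \cite{Miy96}. Alexander Ivanov turned these properties into the axioms of a \emph{Majorana algebra} \cite{Iva09}. By a theorem going back to Shinya Sakuma, the product of two Miyamoto involutions of such an algebra has order at most $6$ \cite{Sak07,IPSS10,HRS15}.

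Tom De Medts and Michiel Van Couwenberghe ask which groups admit an axial representation \cite[Remark 2.10]{DMVC17}. For Majorana algebras, the case from which the subject grew, this amounts to asking how far the axioms single out the Monster. Sakuma's theorem does not settle the matter, since several infinite families of simple groups satisfy its conclusion.

The closest earlier results use the positivity of the form within particular families. Atsushi Matsuo restricted in this way the $3$-transposition groups of symplectic type that arise from vertex operator algebras \cite{Mat05}, and the spectra computed by Jonathan Hall and Sergey Shpectorov decide positivity for finite dimensional Matsuo algebras \cite{HS21}. Clara Franchi, Ivanov and Mario Mainardis proved that $S_n$ has a standard Majorana representation, with axes for the double transpositions, if and only if $n\le 12$ \cite{FIM16}, and obtained a uniqueness theorem for $A_{12}$ \cite{FIM22}. We know of no earlier bound that applies to all simple groups.

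\medskip

This paper provides such bounds. First, we show that \emph{a finite simple group with a Majorana representation has order at most $|\M|$, with equality only for the Monster acting on the Griess algebra}. Among the almost simple groups, only the symmetric groups can have a larger socle; see Theorem~\ref{thm:simple}. The main tool is an inequality (Proposition~\ref{prop:ineq}): if a group has no small representations, then the inner product of two random axes is nearly constant, whereas it must distinguish commuting from non-commuting involutions.

Second, we treat arbitrary finite Miyamoto groups, and hence all finite dimensional Majorana algebras. Theorem~\ref{thm:comp} states that \emph{their non-abelian composition factors are alternating or belong to a fixed finite list}. Here the inner product alone is not enough. Involutions that commute in a quotient may come from axes of type $4B$, and these have the same inner product as axes of type $3C$. We exclude this situation by combining a forbidden configuration (Lemma~\ref{lem:local}) with two random walks on the axes.

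\section{Majorana algebras}\label{sec:majorana}

This section fixes the terminology, which follows \cite{DMVC17}. Groups act on the right.

\begin{defn}
A \emph{Majorana algebra} is a pair $(A,\Omega)$, where $A$ is a commutative real algebra with a positive definite inner product such that $\langle xy,z\rangle=\langle x,yz\rangle$, and $\Omega$ is a generating set of idempotents of length $1$, called \emph{axes}, subject to the following conditions.
\begin{enumerate}[(i)]
\item For each $a\in\Omega$, the algebra is the sum of the eigenspaces $A^a_\phi=\{x\mid xa=\phi x\}$ with $\phi\in\{1,0,\frac14,\frac1{32}\}$. These multiply according to Table~\ref{tab:fusion}, and $A^a_1=\mathbb{R}a$.
\item The set $\Omega$ is invariant under the \emph{Miyamoto group} $\Miy(A,\Omega)=\langle\tau_a\mid a\in\Omega\rangle$. Here the \emph{Miyamoto involution} $\tau_a$ is the automorphism that negates $A^a_{1/32}$ and fixes the other eigenspaces.
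\end{enumerate}
We call $(A,\Omega)$ a \emph{Majorana representation} of a group $G$ if $G\cong\Miy(A,\Omega)$ and $\tau_a\ne1$ for all $a\in\Omega$.
\end{defn}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\[\begin{array}{c|cccc}
\star & 1 & 0 & \frac14 & \frac1{32}\\ \hline
1 & 1 & \emptyset & \frac14 & \frac1{32}\\
0 & \emptyset & 0 & \frac14 & \frac1{32}\\
\frac14 & \frac14 & \frac14 & 1,0 & \frac1{32}\\
\frac1{32} & \frac1{32} & \frac1{32} & \frac1{32} & 1,0,\frac14
\end{array}\]
\caption{the Majorana fusion rule}\label{tab:fusion}
\end{table}

This definition is less restrictive than the ones in \cite{Iva09,IPSS10}: we do not require Norton's inequality, the $2A$-axiom, or the injectivity of $a\mapsto\tau_a$. Each $\tau_a$ is an isometry, and $(\tau_a)^g=\tau_{a^g}$ for $g\in\Miy(A,\Omega)$. For $x,y\in A$ we write
\[ \kappa(x,y)=256\langle x,y\rangle \qquad\text{and}\qquad x\wedge y=x+y-8xy. \]

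\begin{example}\label{ex:examples}
\begin{enumerate}[(i)]
\item The $196884$-dimensional Griess algebra is a Majorana representation of $\M$ \cite{Con85,Iva09}.
\item The Matsuo algebra of a $3$-transposition group with parameter $\frac1{32}$ satisfies all the axioms except, possibly, positive definiteness \cite{HRS15b}. Its Gram matrix is $I+\frac1{64}C$, where $C$ is the collinearity matrix of the Fischer space. For $S_n$ the eigenvalues of $C$ are at least $-2$, so $S_n$ has a Majorana representation for every $n\geq3$.
\end{enumerate}
\end{example}

Let $a,b\in\Omega$ be distinct. Put $\rho=\tau_a\tau_b$, $a_{2i}=a^{\rho^i}$ and $a_{2i+1}=b^{\rho^i}$, so that $\tau_{a_i}=\tau_a\rho^i$. The following is the Norton--Sakuma theorem. The proof in \cite{HRS15} does not use Norton's inequality.

\begin{thm}[\cite{Sak07,IPSS10,HRS15}]\label{thm:NS}
The subalgebra generated by $a$ and $b$, together with these generators and its form, is of one of the following eight types.
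\[\begin{array}{c|cccccccc}
\text{type} & 2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
\kappa(a,b) & 32&0&13&4&8&4&6&5
\end{array}\]
In type $NX$ we have $a_i=a_j$ if and only if $i\equiv j \pmod N$. Moreover:
\begin{enumerate}[\rm(i)]
\item In type $2A$, the vectors $a$, $b$, $a\wedge b$ are linearly independent and $a\wedge(a\wedge b)=b$.
\item In type $4A$, the pair $(a_0,a_2)$ has type $2B$.
\item In type $4B$, the pairs $(a_0,a_2)$ and $(a_1,a_3)$ have type $2A$, and $a_0\wedge a_2=a_1\wedge a_3$.
\item In type $6A$, the pairs $(a_i,a_{i+2})$ have type $3A$, the pairs $(a_i,a_{i+3})$ have type $2A$, and $a_i\wedge a_{i+3}$ does not depend on $i$.
\end{enumerate}
\end{thm}

Thus, in type $NX$, the order of $\tau_a\tau_b$ is $N$ or $N/2$. In the second case the distinct axes $a_0$ and $a_{N/2}$ have the same Miyamoto involution. Since distinct axes are unit vectors with inner product at most $\frac18$, a finite dimensional Majorana algebra has finitely many axes and a finite Miyamoto group.

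The next lemma is an axiomatic counterpart of the familiar fact that $\M$ has no $2A$-pure subgroup $2^3$.

\begin{lem}\label{lem:four}
There are no four axes $a,b,c,d$, pairwise of type $2A$, such that $a\wedge b=c\wedge d$ and $a\wedge c=b\wedge d$.
\end{lem}
\begin{proof}
By the fusion rule, the subalgebra fixed by $\tau_a$ has an automorphism $\sigma$ that negates $A^a_{1/4}$ and fixes $A^a_1\oplus A^a_0$. For $x\in\{b,c,d\}$ it interchanges $x$ and $a\wedge x$. Now $c\wedge b^\sigma=c\wedge(c\wedge d)=d$, so $d^\sigma=c^\sigma\wedge b=(b\wedge d)\wedge b=d$. This contradicts $d\ne a\wedge d$.
\end{proof}

\section{6-transpositions of groups of Lie type}\label{sec:lie}

This section contains the group theory that we need. For simple groups and their automorphisms we use the terminology of \cite{GLS98}.

\begin{defn}
Let $S$ be a non-abelian finite simple group and $t\in\aut(S)$ an involution.
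\begin{enumerate}[(i)]
\item We call $S$ \emph{large} if $|S|>8\cdot10^{53}$. Recall that $|\M|\approx8.08\cdot10^{53}$.
\item We call $t$ a \emph{$6$-transposition} if $[t,g]=tt^g$ has order at most $6$ for all $g\in S$.
\item We write $\eps_i(t)$ for the proportion of elements $g\in S$ such that $tt^g$ has order $i$.
\item We write $m(t)$ for the least dimension of a non-trivial irreducible complex $S$-module in which the derived group $C_S(t)'$ fixes a non-zero vector.
\end{enumerate}
\end{defn}

If $S$ is a classical group over $\F_q$, then $V=F^n$ denotes its natural module, where $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. As usual, $n\ge3$, $4$, $7$ in the unitary, symplectic and orthogonal cases, and $n$ is even for orthogonal groups in characteristic $2$. In the linear case, every element of $\GL(V)$ counts as an isometry and every subspace as totally singular.

\begin{prop}\label{prop:list}
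Let $t$ be a $6$-transposition of a large simple group $S$ of Lie type. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S$ is $E_7(4)$, $E_8(2)$ or $E_8(4)$, and $t$ is a root element.
\item $S$ is classical, $t$ is induced by an isometry $T$ of $V$ with $T^2=1$, and $q$, $n$ and $r=\dim V(T-1)$ are as in Table~\ref{tab:classical}.
\end{enumerate}
\end{prop}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\[\begin{array}{l|ccc|cc}
S & q & n\ge & r\le & e & m\\ \hline
\text{linear} & 2&14&1&4&2^n-2\\
 & 3&11&1&9&88572\\
 & 4&10&1&16&349524\\ \hline
\text{unitary} & 2&14&2&256&2^{23}\\
 & 3&11&1&9&3^{17}\\
 & 4&10&1&16&4^{15}\\
 & 5&9&1&25&5^{13}\\ \hline
\text{symplectic or orthogonal} & 2&20&2&16&2^{17}\\
 & 3&16&2&81&3^{13}\\
 & 4&14&2&256&4^{11}\\ \hline
\text{orthogonal} & 5&13&1&5&5^{10}\\
 & 9&12&1&9&9^{9}
\end{array}\]
\caption{the classical cases; the last two columns belong to Proposition~\ref{prop:density}}\label{tab:classical}
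\end{table}

\begin{proof}
Let $p$ be the characteristic and $d$ the dimension of the ambient algebraic group. Since $|S|<q^d$, we have $d\ge180$, $113$, $90$, $78$, $57$, $52$ when $q\le2$, $3$, $4$, $5$, $9$, $11$, respectively. This gives the bounds on $n$ in the table. We use these inequalities without further mention.

The hypothesis on $t$ passes to $t$-invariant sections. If $t$ inverts $x\in S$, then $[t,x]=x^2$. We also need three observations.
\begin{enumerate}[(1)]
\item If $t$ interchanges two commuting quasisimple subgroups $K$ and $K^t$, then all elements of $K/Z(K)$ have order at most $6$, because $[t,x]=(x^t)^{-1}x$. This excludes $K/Z(K)\cong L_k(q)$ with $k\ge3$ or $q\ge11$.
\item For odd $q$, every involution of $\PGL_2(q)$ has a commutator of order $(q+1)/2$ with an element of $L_2(q)$. Indeed, it is a reflection in a dihedral subgroup of order $2(q+1)$, and its class is a single $L_2(q)$-orbit.
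\item The automorphism $t$ cannot induce the standard field automorphism of order $2$ on a section $L_k(q_0^2)$ if $k\ge5$, or $k\ge3$ and $q_0\ge3$, or $k\ge2$ and $q_0\ge13$. Indeed, for odd $j$, multiplication in $\F_{q_0^{2j}}=\F_{q_0^j}\otimes\F_{q_0^2}$ provides an element of $\SL_j(q_0^2)$ of odd order $(q_0^j+1)/(q_0+1)$ that is inverted by the field automorphism. Its order modulo scalars is at least $7$ for $j=3$, $q_0\ge3$ and for $j=5$, $q_0=2$. For $k=2$, a commutator with a diagonal matrix has order at least $(q_0+1)/2$.
\end{enumerate}

\emph{Step 1: field and graph-field automorphisms.} By \cite[Proposition 4.9.1]{GLS98}, we may assume that $t$ is standard. A field automorphism is excluded by (3). Here we use a subgroup $\SL_5(4)$ if $q=4$, a root $\SL_2(q)$ in types $A_1$ and $B_2$ (where $q>10^5$), and a subgroup $\SL_3(q)$ otherwise, all taken modulo centers.

Let $t$ be a graph-field automorphism. In types $A_{n-1}$ with $n\ge4$, $D_4$ and $E_6$, it interchanges two commuting subgroups of type $\SL_k(q)$ with $k=\lfloor n/2\rfloor$, $2$ and $3$, respectively, contrary to (1). In type $D_l$ with $l\ge5$, it induces a field automorphism on $\SL_{l-2}(q)$, where $l\geq7$ if $q=4$, contrary to (3). In types $A_2$, $B_2$, $G_2$ and $F_4$ we have $q\ge32$. Since $t$ moves every simple root $\alpha$, its commutator with a suitable $h_\alpha(\lambda)$ has order at least $(q-1)/3>6$.

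\emph{Step 2: graph automorphisms.} Let $S=L_n(q)$ or $U_n(q)$. In the linear case, $t$ is the inverse adjoint map for a non-degenerate symmetric or alternating form $b$ on $V$. In the unitary case, $t$ is induced by a semilinear involution. On its fixed $\F_q$-space, the hermitian form is a multiple of such a form $b$. There are totally $b$-isotropic subspaces $W$ and $W'$, in duality, of dimension $k=n/2$ if $b$ is alternating and $k=\lceil n/2\rceil-1$ otherwise. In the linear case $t$ interchanges $\SL(W)$ and $\SL(W')$, and in the unitary case it induces a field automorphism on the Levi subgroup $\SL_k(q^2)$.

This contradicts (1) or (3) if $n\ge7$. If $n\le6$, then $q>30$, and the same contradiction arises when $b$ is alternating. Otherwise $b$ has an orthogonal basis, and $t$ inverts $\operatorname{diag}(\lambda,\lambda^{-1},1,\dots,1)$ for an element $\lambda$ of order $q-1$ or $q+1$. This is impossible too.

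For $E_6^\pm(q)$ we have $q\ge5$. The two classes of graph involutions are represented by the standard one and by its product with an involution in the $\SL_2(q)$ of the highest root \cite[Table 4.5.1, Proposition 4.9.2]{GLS98}. Both act on the Levi subgroup of type $A_5^\pm$ as above with $b$ alternating and $k=3$, so they are excluded. Graph involutions of orthogonal groups are, up to triality, induced by similarities of $V$.

Hence we may assume that $t$ is inner-diagonal if $S$ is exceptional, and that $t$ is induced by a similarity $T$ with $T^2$ scalar if $S$ is classical. In the latter case we combine commutators $[T,g]$ that are supported on different summands of a $T$-invariant orthogonal decomposition of $V$. Since $T$ inverts $[T,g]$, the only possible scalar powers of $[T,g]$ are $\pm1$. Its order is unchanged modulo scalars if it is odd or if $1$ is an eigenvalue.

\emph{Step 3: classical groups with $p=2$.} We can choose $T$ to be an isometry with $T^2=1$. By \cite[Sections 4--8]{AS76} or \cite[Chapters 6 and 7]{LS12}, $V$ is the orthogonal sum of a subspace $V_0$ fixed by $T$, of $k$ \emph{Levi blocks} and of $l$ planes on which $T$ is a transvection. A Levi block is a space $W\oplus W^*$, with $W$ and $W^*$ totally singular planes, on which $T$ acts as a transvection of $\GL(W)$. In the linear case it is just $W$. We may take $l=0$ in the linear case, $l\le1$ in the unitary case and $l\le2$ otherwise.

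A Levi block supports commutators of both orders $|F|\pm1$, and a plane supports one of order $q-1$ or $q+1$. Hence $q\le4$. If $k\ge3$, then $T$ interchanges two commuting copies of $\SL_3(F)$, so $k\le2$. For $U_n(4)$ we have $k=0$.

Suppose that $k\ge1$ and $k+l\ge2$. If $|F|=4$, two summands together give order $15$. If $|F|=2$, then $\dim V_0\ge8$. Enlarge one Levi block by a hyperbolic plane of $V_0$, or by a line in the linear case. The resulting $\SL_3(2)$ contains a commutator of order $4$. A second summand, enlarged if necessary by another plane of $V_0$, supports one of order $3$. Together they give order $12$. Therefore $k=0$ or $(k,l)=(1,0)$, as required.

\emph{Step 4: classical groups with $p$ odd, where $T$ is an isometry and $T^2=1$.} Let $V_\pm$ be the eigenspaces of $T$. Replacing $T$ by $-T$ if necessary, we have $r=\dim V_-\le n/2$.

Suppose first that $S$ is not orthogonal. In the linear and unitary cases, $V$ contains $r$ independent, mutually orthogonal planes on which $T$ is a reflection. In the symplectic case it contains $r/2$ orthogonal spaces $W\oplus W^*$ on which $T$ acts as a reflection of $\GL(W)=\GL_2(q)$. In each of these blocks, the commutators of $T$ with $\SL_2(q)$ or $\SU_2(q)$ take all traces in $\F_q$, so the orders $4$ and $q+1$ occur. In the linear and symplectic cases, the orders $p$ and $2p$ occur too. In the unitary case, the order $p$ occurs after adding a non-degenerate line of $V_+$ to the block: multiply the reflections in $v\in V_-$ and $v+y$, where $0\ne y\in V_+$ is isotropic.

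Thus $(q+1)/2\le6$, whence $n\ge8$ and these orders are unchanged modulo scalars. It follows that $q=3$, or that $q=5$ and $S$ is unitary. Two blocks would give order $4p$, so there is only one.

Now let $S$ be orthogonal, with quadratic form $Q$. Take a non-singular $v\in V_-$ and a non-degenerate $3$-space $P\le V_+$. For every $c\in\F_q$ there is a vector $w=cv+y$ with $0\ne y\in P$ and $Q(w)=Q(v)$. It lies in the orbit of $v$ under $\Omega(\langle v\rangle\perp P)$, so the product of the reflections in $v$ and $w$ is a commutator of $T$. Its trace on $\langle v,w\rangle$ is $4c^2-2$. Hence the orders $p$ and $(q+1)/2$ occur, and $q\in\{3,5,9\}$.

If $q\in\{5,9\}$ and $r\ge2$, then $\dim V_+\ge6$, and two such blocks give order $15$. If $q=3$ and $r\ge3$, then $\dim V_+\ge8$. After scaling $Q$, there is a $7$-space with an orthonormal basis that $T$ permutes as $(12)(34)(56)$. Then $T$ inverts an element of order $7$. This leaves only the entries of the table.

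\emph{Step 5: the other classical cases with $p$ odd.} Suppose that no multiple of $T$ is an isometry with square $1$. Then $n$ is even, and there are two possibilities. Either $T$ has two totally singular eigenspaces of dimension $n/2$, or $S$ is not unitary and $F[T]$ is a quadratic field extension of $F$. In the second case, the form on $V$, if there is one, is the trace of a non-degenerate $F[T]$-valued form. That form is (skew-)hermitian or of the same kind as the original one.

In both cases, $V$ has a totally singular subspace $Y=W\oplus WT$ with $\dim W=k$ for every $k\le k_0$. Here $k_0=n/2$ in the linear case, $k_0=\lfloor n/4\rfloor$ in the unitary and symplectic cases, and $k_0=\lceil n/4\rceil-1$ in the orthogonal case. The stabilizer of $Y$ in the quasisimple classical group induces at least $\SL(Y)$ on $Y$.

Taking $k=1$ in (2) gives $q\le11$, and so $k_0\ge2$. By (1) we have $k_0=2$, which forces $q\ge5$ and excludes the linear case. The unitary case is excluded by (1), applied to $L_2(q^2)$. In the remaining cases $n\ge10$, so $Y^\perp\ne Y$ for $k=2$. Choose $g$ trivial on $WT$ and on $Y^\perp/Y$, and inducing on $W$ an element of $\SL_2(q)$ of order greater than $6$. Then $[t,g]$ has order greater than $6$.

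\emph{Step 6: exceptional groups with $p=2$.} Here $t\in S$, so $t$ fixes some, but not all, chambers of the building. Hence it stabilizes a panel on which it acts non-trivially, as an involution of a group $L_2(q^i)$ or $Sz(q)$. It inverts an element of order $q-1$ there. So $q\le4$, and $S$ is $E_7(4)$, $E_8(2)$ or $E_8(4)$.

The involution $t$ is a product of root elements in the $k$ factors of a Levi subgroup of type $A_1^k$, where $k\le4$, and in $E_8$ there is one class for each $k$ \cite[Chapter 22]{LS12}. If $q=4$ and $k\ge2$, we obtain order $15$. In $E_8(2)$, we may regard $t$ as an involution of rank $k$ in a Levi subgroup $\SL_8(2)$. As in Step 3, we obtain order $7$ if $k\ge3$ and order $12$ if $k=2$. Hence $k=1$.

\emph{Step 7: exceptional groups with $p$ odd.} The groups $G_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$ have one class of involutions and contain $L_2(q)$, so (2) excludes them. In the other types, $t$ lies in a maximal torus on which the Frobenius map acts as $x\mapsto x^{\pm q}$; see \cite[Table 4.5.1]{GLS98}. All subsystem subgroups for this torus are defined over $\F_q$, and $t$ is given by a non-trivial homomorphism $\chi$ from the root lattice to $\{\pm1\}$. In type $F_4$ we have $q\ge11$, and $t$ acts as a reflection on one of the two standard Levi subgroups of type $A_2$. As in Step 4, this gives order $q+1$.

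In type $E$, choose a root $\alpha$ with $\chi(\alpha)=-1$. The subsystem $\alpha^\perp$ has type $A_5$, $D_6$ or $E_7$, and its Weyl group is transitive on the roots $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$. If $\chi$ were trivial on $\alpha^\perp$, then $\chi(\beta)=\chi(\alpha-\beta)$ for such a root, and so $\chi(\alpha)=1$. Hence $\chi$ is non-trivial on a subsystem $A_2\subseteq\alpha^\perp$. By the computations of Step 4, the subgroup of type $A_1\times A_2$ contains a commutator of order $4p$, a contradiction.
\end{proof}

\begin{prop}\label{prop:density}
Let $S$ and $t$ be as in Proposition~\ref{prop:list}.
\begin{enumerate}[\rm(i)]
\item If $S$ is classical, then $\eps_2(t),\eps_3(t)\ge0.9/e$ and $m(t)\ge m$, with $e$ and $m$ as in Table~\ref{tab:classical}.
\item If $S\not\cong L_{14}(2)$, there is a number $\eps\le\min\{\eps_2(t),\eps_3(t)\}$ with $\eps(1-\eps)m(t)>4096$.
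\end{enumerate}
\end{prop}
\begin{proof}
(i) Write $T=1+N$ and $T'=T^g=1+N'$, and let $U=VN$. We may choose $g$ uniformly in the full isometry group. Indeed, the centralizer of $T$ contains the isometry group of an orthogonal direct summand of dimension $n-4\geq5$, so it covers the abelianization. Suppose that $U\cap Ug=0$. If $NN'=N'N=0$, then $TT'$ has order $2$. If
\begin{equation}\label{eq:braid}
NN'N=N\quad\text{and}\quad N'NN'=N',
\end{equation}
then $N^2=-2N$ gives $TT'T=1+N+N'+NN'+N'N=T'TT'$, so $TT'$ has order $3$.

In the linear case, $xN=f(x)u$ and $xN'=f'(x)u'$, where $(u',f')$ is uniform among the pairs of a non-zero vector and a non-zero functional with $f'(u')=-2$. Fix $c\in\{0,1\}$. The probability that $u'\notin\langle u\rangle$, $f'\notin\langle f\rangle$ and $f(u')=f'(u)=c$ is at least
\[ \frac{q^{n-1}-q}{q^n}\cdot\frac{q^{n-2}-q}{q^{n-1}}>\frac{0.9}{q^2}. \]
The values $c=0$ and $c=1$ give the orders $2$ and $3$.

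In the other cases, $N$ is self-adjoint for the form $(\,,)$ on $V$. Hence $\beta(vN,wN)=(vN,w)=(v,wN)$ is a well-defined form on $U$. If $(ug,u')=0$ for all $u,u'\in U$, then $NN'=N'N=0$. If $(ug,u')=\beta(u,u')$ for all $u,u'\in U$, then $ugN=u$ and $uN'=ug$ for $u\in U$, which gives \eqref{eq:braid}. It therefore suffices to show that every pairing between $Ug$ and $U$ occurs, together with $U\cap Ug=0$, with probability at least $0.9|F|^{-r^2}$.

Let $\nu=1$ in the symplectic case and $\nu=q$ otherwise. Given $k\le2r-1$ independent vectors, count the vectors outside their span that have prescribed inner products with them and prescribed norm. Expand these conditions in additive characters. Every term that involves the norm is a Gauss sum of modulus $|F|^{n/2}$, so the count differs from $|F|^{n-k}/\nu$ by at most $|F|^{n/2}+|F|^k$. In every row of the table, the relative error is less than $\frac1{60}$.

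By Witt's theorem, the image under $g$ of a basis of $U$ is uniform among the independent tuples isometric to it. Choosing its vectors one at a time, we find that the required probability is at least $(59/61)^r|F|^{-r^2}>0.9|F|^{-r^2}$.

For $m(t)$ we use the following consequences of \cite[Theorems 1.1, 4.1 and 5.2]{TZ96}. A non-trivial irreducible character of a group in the table has degree at least $(q^n-q)/(q-1)$ in the linear case, $q^{2n-5}$ in the unitary case and $q^{n-3}$ otherwise. The only exceptions are the Weil characters of unitary groups and of symplectic groups with $q$ odd. In these cases $C_S(t)'$ contains the image of a standard subgroup $\SU_{n-4}(q)$ or $\Sp_{n-4}(q)$. A Weil module restricts to a sum of non-trivial Weil modules of that subgroup, so it has no fixed vector. Hence $m(t)\ge m$.

(ii) For classical groups take $\eps=0.9/e$. Then $\eps(1-\eps)>0.69/e$, and $m>8000e$ except for $L_{14}(2)$.

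For $E_7(q)$ and $E_8(q)$, the numbers of root subgroups are
\[ \frac{(q^6+1)(q^{14}-1)(q^{18}-1)}{(q-1)(q^4-1)}<3q^{33},\qquad \frac{(q^6+1)(q^{10}+1)(q^{12}+1)(q^{30}-1)}{q-1}<3q^{57}. \]
Let $t$ lie in the root subgroup $X_\theta$ of the highest root. For a positive root $\gamma$, the orbit of $X_{-\gamma}$ under the Borel subgroup has size $q^{\hgt\theta+\hgt\gamma-1}$. Taking for $\gamma$ the highest root of $\theta^\perp$, we find $q^{25}$, respectively $q^{45}$, root subgroups that commute with $X_\theta$. Taking $\gamma=\theta$, we find $q^{33}$, respectively $q^{57}$, that generate $\SL_2(q)$ with it. Each of the latter contains an involution whose product with $t$ has order $3$.

So we can take $\eps=q^{-8}/3$, respectively $\eps=q^{-12}/3$. By \cite{LS74}, $m(t)$ is at least $q^{15}(q^2-1)$, respectively $q^{27}(q^2-1)$. In all three groups, $\eps\, m(t)\ge2^{15}$.
\end{proof}

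\section{Majorana representations of simple groups}\label{sec:simple}

Here is our first main result.

\begin{thm}\label{thm:simple}
Let $(A,\Omega)$ be a Majorana algebra whose Miyamoto group $G$ is a finite almost simple group with socle $S$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $|S|<|\M|$.
\item $G\cong\M$, and the axes $a$ with $\tau_a\ne1$ span a subalgebra isomorphic to the Griess algebra.
\item $G$ is a symmetric group, and its non-trivial Miyamoto involutions are the transpositions.
\end{enumerate}
\end{thm}

\begin{cor}
Only finitely many finite simple groups have a Majorana representation. The largest is the Monster, and its only Majorana representation is the Griess algebra.
\end{cor}

The proof begins with the multiplicity argument of Sarnak and Xue \cite{SX91} and Gowers \cite{Gow08}. Let $S$ act transitively on a finite set $X$, and write $\E$ and $\Var$ for uniform means and variances. We regard an $S$-invariant function $H\colon X\times X\to\mathbb{R}$ as the operator on $L^2(X)$ that sends $\varphi$ to $x\mapsto\E_yH(x,y)\varphi(y)$. Then $H-\E H$ is the part of $H$ on the complement of the constants, and this complement has no trivial constituent.

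\begin{lem}\label{lem:trace}
Suppose that all complex irreducible constituents of the image of $H$ have dimension at least $m$. Then $\|H\|^2\le\E(H^2)/m$. If $H$ is positive semidefinite, then $\E(H^2)\le H(x,x)^2/m$.
\end{lem}
\begin{proof}
The squares of the singular values of $H$ add up to $\E(H^2)$, and each non-zero singular value has multiplicity at least $m$. In the positive semidefinite case, the singular values themselves add up to $H(x,x)$, so none exceeds $H(x,x)/m$.
\end{proof}

For the rest of this section, let $A$, $G$ and $S$ be as in Theorem~\ref{thm:simple}. Fix $a\in\Omega$ with $t=\tau_a\ne1$, and put $X=a^S$ and $D=t^S$. Note that $X$ is invariant under $\langle D\rangle=S\langle t\rangle$. For $s\in D$, let $X_s=\{x\in X\mid\tau_x=s\}$. These sets have a common size $h$, and $C_S(t)$ is transitive on $X_t$.

\begin{lem}\label{lem:twins}
\begin{enumerate}[\rm(i)]
\item If $\eps_5(t)>0$, then $h=1$.
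\item Join $s,u\in D$ when $su$ has order $3$, and suppose that this graph is connected. Then $h\le2$. If $h=2$ and $s,u$ are joined, then half of the pairs in $X_s\times X_u$ have type $3A$ and half have type $6A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $su$ has order $5$, then every $(x,y)\in X_s\times X_u$ has type $5A$, so $x=y^{(su)^2}$.

(ii) Assume that $h\ge2$, and let $s,u$ be joined. The map $y\mapsto y^{su}$ is a bijection $X_u\to X_s$. A pair $(x,y)\in X_s\times X_u$ has type $3A$ or $3C$ if $x=y^{su}$, and type $6A$ otherwise. Given distinct $x,x'\in X_s$, choose $y$ with $y^{su}=x'$ and apply Theorem~\ref{thm:NS}(iv) to $(x,y)$. We find that $(x,x')$ has type $2A$, that $(x',y)$ has type $3A$, and that $x\wedge x'=y\wedge y'$ for some $y'\in X_u\setminus\{y\}$. This proves the last assertion.

By connectedness, it also shows that the set $Z=\{x\wedge x'\mid x,x'\in X_s,\ x\ne x'\}$ does not depend on $s$. As $s$ fixes $X_s$ pointwise, $S$ fixes $Z$ pointwise.

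Let $x,x'\in X_t$ be distinct and $z=x\wedge x'$, so that $x'=x\wedge z$ and $x=x'\wedge z$. An element of $C_S(t)$ that fixes $x$ must fix $x'$, and one that maps $x$ to $x'$ must map $x'$ to $x$. Hence $C_S(t)$ induces a regular elementary abelian $2$-group on $X_t$. Since $Z$ is fixed pointwise, an orbit of a subgroup of order $4$ would contradict Lemma~\ref{lem:four}. So $h=2$.
\end{proof}

\begin{prop}\label{prop:ineq}
If $0<\eps\le\min\{\eps_2(t),\eps_3(t)\}$, then $\eps(1-\eps)m(t)\le4096$.
\end{prop}
\begin{proof}
We may assume that $m(t)>1/\eps$. The graph of Lemma~\ref{lem:twins} has at most $1/\eps$ components. The permutation module on these components therefore has no non-trivial constituent, and the graph is connected. Thus $h\le2$, and $C_S(t)'$ fixes $a$. By Frobenius reciprocity, every non-trivial constituent of $L^2(X)$ has dimension at least $m(t)$. Lemma~\ref{lem:trace}, applied to $\kappa-\E\kappa$ on $X\times X$, gives
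\begin{equation}\label{eq:var}
\Var\kappa\le256^2/m(t).
\end{equation}
It remains to show that $\Var\kappa\ge16\eps(1-\eps)$.

If $h=2$, then $\kappa$ takes each of the values $5$ and $13$ with probability at least $\eps/2$, so $\Var\kappa\ge16\eps$. Let $h=1$. Then $\kappa(x,y)\in\{0,32,256\}$ if $\tau_x$ and $\tau_y$ commute, and $4\le\kappa(x,y)\le13$ otherwise. The probability $\pi$ of the first case satisfies $\eps\le\pi\le1-\eps$. With $\kappa'$ an independent copy of $\kappa$, we obtain
\[ \Var\kappa=\tfrac12\E(\kappa-\kappa')^2\ge16\pi(1-\pi)\ge16\eps(1-\eps). \qedhere \]
\end{proof}

To treat the Monster, we use the following facts about $\M$ and the Griess algebra $(B,*)$; see \cite{CCNPW85,Con85,GMS89,Iva09}.
\begin{enumerate}[(M1)]
\item There are two classes of involutions, $2A$ and $2B$, and there is a Frobenius subgroup $41{:}40$. The smallest character degrees are $1$, $196883$ and $21296876$.
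\item The pairs of distinct $2A$-involutions form eight orbits, labelled by the class of their product. The corresponding pairs of axes of $B$ have the type with the same name. The orbits $5A$, $6A$, $4A$ and $3C$, with stabilizers $HN$, $2.Fi_{22}$, $2^{1+22}.McL$ and $Th$, have densities greater than $0.3$, $0.6$, $0.01$ and $0.0009$ in the set of all pairs.
\item The axes span $B$, which decomposes under $\M$ as $1+196883$. Under the stabilizer of an axis, the eigenspaces for $1$, $0$, $\frac14$, $\frac1{32}$ decompose into irreducibles as $1$, $1+96255$, $4371$, $96256$.
\end{enumerate}

\begin{prop}\label{prop:monster}
If $G\cong\M$, then the axes with non-trivial Miyamoto involution span a subalgebra isomorphic to $B$.
\end{prop}
\begin{proof}
An involution of $41{:}40$ is not a $6$-transposition, so it lies in $2B$. Hence all non-trivial Miyamoto involutions lie in $2A$. The proof of Lemma~\ref{lem:twins}(i) applies to all of $\Omega$ and shows that each $2A$-involution belongs to exactly one axis. We may thus identify $X$ with $D$. Let $\kappa_B$ be the function on $D\times D$ that comes from $B$.

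We claim that each orbit in (M2) has the same type in $A$ as in $B$. This is clear for $5A$ and $6A$. By Theorem~\ref{thm:NS}, it follows for $2A$ and $3A$, and then for $4B$.

By (M3), the characters of degree $1$ and $196883$ occur once in $L^2(D)$. Therefore $\kappa=\ell(\kappa_B)+R$, where $\ell$ is an affine function and $R$ is the part of $\kappa$ on the other constituents. Now $R$ is positive semidefinite with $R(x,x)\le256$, so Lemma~\ref{lem:trace} gives
\[ \E(R^2)\le256^2/21296876<0.0031. \]
Hence $|R|<0.11$ on $5A$ and $6A$, and $|R|<2$ on $3C$ and $4A$. The first bound says that $|\ell(v)-v|<0.11$ for $v=5,6$, and so $|\ell(v)-v|<1$ for $v=4,8$. Thus $|\kappa-\kappa_B|<3$ on $3C$ and $4A$. The possible values of $\kappa$ on these orbits are $4,13$ and $4,8$, so their types are $3C$ and $4A$. The claim for $2B$ follows from Theorem~\ref{thm:NS}(ii).

Since $\kappa=\kappa_B$, we can identify the span of $X$ with $B$ as a Euclidean $\M$-module. Let $P$ be the orthogonal projection of $A$ onto $B$. The operator $\delta\colon v\mapsto P(av)-a*v$ on $B$ is symmetric and commutes with $C_\M(t)$. It vanishes on $a$, on the $(-1)$-eigenspace of $t$, and on all axes orthogonal to $a$. These axes span a submodule of $B^a_0$ of dimension greater than $1$, and their sum is a non-zero fixed vector. So they span $B^a_0$.

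By (M3), $\delta$ is now a multiple of the projection onto $B^a_{1/4}$. An axis $b\in X$ of type $2A$ with $a$ has a non-zero component in this space, while
\[ \langle\delta(b),b\rangle=\langle a,bb\rangle-\langle a,b*b\rangle=0. \]
Hence $\delta=0$. Finally, for every $b\in X$ the vectors $ab$ and $P(ab)=a*b$ have the same length, because the types agree. Therefore $ab=a*b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Suppose that $|S|\ge|\M|$. By the classification of the finite simple groups, $S$ is the Monster, an alternating group of degree $n\ge18$, or a large group of Lie type. In the first case $G=S$, and Proposition~\ref{prop:monster} applies. In the other cases we use that $t$ is a $6$-transposition.

Let $S=A_n$, and suppose that $t$ moves at least six points. If $t$ has a fixed point, it inverts a $7$-cycle. If not, it interchanges two disjoint $7$-cycles. Both are impossible.

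If $t$ is a double transposition, then $h=1$ by Lemma~\ref{lem:twins}(i). Let $x_{ij}$ be the axis of $(12)(ij)$. The axes of $(12)(34)$ and $(45)(67)$ have type $6A$. By Theorem~\ref{thm:NS}(iv) and conjugacy, $\kappa(x_{ij},x_{ik})=13$ and $\kappa(x_{ij},x_{kl})=32$ for distinct $i,j,k,l\ge3$. The vector $v=\sum_{j=5}^{18}(x_{3j}-x_{4j})$ then satisfies
\[ \kappa(v,v)=28\bigl((256-13)+13(13-32)\bigr)<0, \]
which is absurd. So $t$ is a transposition, and (c) holds.

Let $S$ be of Lie type. By Propositions~\ref{prop:density} and~\ref{prop:ineq}, $S=L_{14}(2)$ and $t$ is a transvection. Put $\eps=0.9/4$. The graph of Lemma~\ref{lem:twins} has at most four components, so it is connected. Since $C_S(t)=2^{1+24}{:}L_{12}(2)$ is perfect, we have $h=1$, and \eqref{eq:var} gives $\Var\kappa<5$.

The commuting pairs of transvections with distinct centers and distinct fixed hyperplanes form one orbit. Its density is at least $\eps$, by the proof of Proposition~\ref{prop:density}. If its type were $2A$, comparison with the pairs of order $3$ would give $\Var\kappa\ge19^2\eps^2>18$. So its type is $2B$.

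Write $V=U\oplus U'$ with $\dim U=\dim U'=7$. A bijection from the non-zero vectors of $U$ to the non-zero functionals vanishing on $U$ defines $127$ transvections whose axes are orthonormal. Let $v$ be the sum of these axes, and define $v'$ likewise from $U'$. If the two bijections are chosen independently at random, the expected number of commuting pairs between the two families is $63^2$. For some choice, therefore,
\[ \langle v,v'\rangle\ge(127^2-63^2)/64=190>127=\|v\|\,\|v'\|. \]
This contradiction finishes the proof.
\end{proof}

\section{Composition factors of Miyamoto groups}\label{sec:comp}

We now drop the assumption that the Miyamoto group is almost simple. The following theorem applies, in particular, to every finite dimensional Majorana algebra.

\begin{thm}\label{thm:comp}
There is an absolute constant $C$ with the following property. If $(A,\Omega)$ is a Majorana algebra with finite Miyamoto group $G$, then every non-abelian composition factor of $G$ is alternating or has order at most $C$.
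\end{thm}

The algebraic part of the proof is a statement about three axes.

\begin{lem}\label{lem:local}
Let $a,b,c\in\Omega$. Suppose that $(a,b)$ and $(a^{\tau_c},b)$ have type $3C$, and that $(c,a)$, $(c,b)$ and $(c,a^{\tau_b})$ have type $4B$. Then $\langle c^{\tau_a},c^{\tau_b}\rangle<\frac18$.
\end{lem}
\begin{proof}
The group $\langle\tau_a,\tau_b\rangle\cong S_3$ permutes $a$, $b$ and $d=a^{\tau_b}$. Let $\rho=\tau_a\tau_b$, and put
\[ c_i=c^{\rho^i},\qquad c_i'=c_i^{\tau_a},\qquad e_i=a^{\tau_{c_i}}\qquad(i=0,1,2). \]
Each $c_i$ has type $4B$ with $a$, $b$ and $d$. Each $c_j'$ is the image of $c_i$ under one of $\tau_a$, $\tau_b$, $\tau_d$. By Theorem~\ref{thm:NS}(iii), all pairs $(c_i,c_j')$ and $(a,e_i)$ have type $2A$, and
\begin{equation}\label{eq:wedge}
a\wedge e_i=c_i\wedge c_i'.
\end{equation}

Since $(e_0,b)$ has type $3C$, we have $e_0^{\tau_b}=b^{\tau_{e_0}}=b^{\tau_c\tau_a\tau_c}$. Since $a^{\rho^{-1}}=b$, we have $e_1=b^{\tau_c\tau_a\tau_b}$. Together with $c^{\tau_b}=c_2'$, this gives
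\[ e_0=e_1^{\tau_b\tau_c\tau_b}=a^{\tau_{c_1}\tau_{c_2'}}=a^{\tau_{c_2'}\tau_{c_1}}. \]
Moreover $a^{\tau_{c_2'}}=e_2^{\tau_a}=e_2$. Hence $e_0=e_2^{\tau_{c_1}}$, that is, $\tau_{c_2}\tau_{c_1}\tau_{c_0}$ fixes $a$.

Now suppose that $\langle c^{\tau_a},c^{\tau_b}\rangle=\langle c_1,c_0\rangle\ge\frac18$. Then the $c_i$ are equal or pairwise of type $2A$. The group $P=\langle\tau_{c_0},\tau_{c_1},\tau_{c_2}\rangle$ is therefore abelian and fixes all $c_i$ and $c_i'$. By \eqref{eq:wedge}, it fixes all $a\wedge e_i$.

None of the three generators of $P$ fixes $a$, but their product does. So $P$ acts as a regular four-group on $\{a,e_0,e_1,e_2\}$, and these axes are pairwise of type $2A$. Applying $\tau_{c_1}$ and $\tau_{c_0}$, we find $a\wedge e_0=e_1\wedge e_2$ and $a\wedge e_1=e_0\wedge e_2$. This contradicts Lemma~\ref{lem:four}.
\end{proof}

Suppose from now on that Theorem~\ref{thm:comp} is false. Then there is a sequence of Majorana algebras whose finite Miyamoto groups $G$ have composition factors $S$ that are large groups of Lie type, with $|S|\to\infty$. We suppress the index, and $o(1)$ refers to this sequence.

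Let $L/K\cong S^k$ be a chief factor of $G$. Since $S$ has elements of order greater than $6$, observation (1) in the proof of Proposition~\ref{prop:list} shows that no Miyamoto involution moves a simple factor of $L/K$. Hence $k=1$. For $x\in\Omega$, let $\bar x\in\aut(S)$ be induced by $\tau_x$. Choose an $L$-orbit $X\subseteq\Omega$ on which $\bar x\ne1$. Then $X$ is invariant under all $\tau_x$ with $x\in X$, and $x\mapsto\bar x$ maps $X$ onto an $S$-class $D$ of $6$-transpositions, with fibers of equal size.

For $i=2,3$, let $R_i\subseteq D\times D$ consist of the pairs whose product has order $i$, and let $\eps_i$ be its density. We write $x\sim_iy$ if $(\bar x,\bar y)\in R_i$. By Propositions~\ref{prop:list} and~\ref{prop:density}, we may assume that $S$ is classical and that
\[ \eps_2,\eps_3\ge\eps:=0.9/256. \]
The least degree $m$ of a non-trivial irreducible character of $S$ tends to infinity, by Jordan's theorem on finite linear groups.

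The inner product of two axes takes one of eight values. For a set $\Lambda$ of these values, the indicator function of $\langle x,y\rangle\in\Lambda$ is therefore a polynomial
\begin{equation}\label{eq:poly}
\sum_{j=0}^7\gamma_j\langle x,y\rangle^j=\sum_{j=0}^7\gamma_j\langle x^{\otimes j},y^{\otimes j}\rangle,
\end{equation}
whose coefficients depend only on $\Lambda$.

\begin{lem}\label{lem:mix}
Let $(x,s)$ and $(y,u)$ be independent random elements of $X\times D$. Suppose that $s$ and $u$ take no value with probability greater than $1/(\eps|D|)$. Then, for $i=2,3$,
\[ \Pr\bigl(\langle x,y\rangle\in\Lambda\text{ and }(s,u)\in R_i\bigr)=\eps_i\Pr\bigl(\langle x,y\rangle\in\Lambda\bigr)+o(1), \]
uniformly in the two distributions.
\end{lem}
\begin{proof}
Let $H=1_{R_i}-\eps_i$. By Lemma~\ref{lem:trace}, $\|H\|\le m^{-1/2}$. For $d\in D$, the vectors
\[ \xi(d)=|D|\,\E(x^{\otimes j}1_{s=d})\quad\text{and}\quad\eta(d)=|D|\,\E(y^{\otimes j}1_{u=d}) \]
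have length at most $1/\eps$. By independence,
\[ \bigl|\E\bigl(\langle x,y\rangle^jH(s,u)\bigr)\bigr|=\frac1{|D|^2}\Bigl|\sum_{d,d'}H(d,d')\langle\xi(d),\eta(d')\rangle\Bigr|\le\eps^{-2}m^{-1/2}. \]
The lemma now follows from \eqref{eq:poly}.
\end{proof}

For $i=2,3$, define a random walk $W_i$ on $X$ as follows. From $x$, choose $y$ uniformly subject to $x\sim_iy$, and move to $x^{\tau_y}$. The transition matrix is symmetric, because $x\sim_iy$ if and only if $x^{\tau_y}\sim_iy$. We start the walk $x_0,x_1,\dots$ at a uniform point. For $k\ge2$, conditionally on $x_1,\dots,x_{k-1}$, the points $x_0$ and $x_k$ are then independent, and they are obtained from $x_1$ and $x_{k-1}$ by one step of the walk.

\begin{lem}\label{lem:walk}
For either walk, let $p_k=\Pr(\langle x_0,x_k\rangle\in\Lambda)$. If $p_k=o(1)$ for every fixed $k\ge2$, then $p_1=o(1)$.
\end{lem}
\begin{proof}
Expand the function $x\mapsto x^{\otimes j}$ in eigenfunctions of the transition matrix. This shows that $\E\langle x_0,x_k\rangle^j$ is the $k$th moment of a probability measure on $[-1,1]$. By \eqref{eq:poly}, $p_k=\int\lambda^k\,d\mu(\lambda)$ for a signed measure $\mu$ of total variation at most $\Gamma=\sum_j|\gamma_j|$. For fixed $N$, the hypothesis gives
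\[ p_1=\int\lambda(1-\lambda^2)^N\,d\mu(\lambda)+o(1)\le\Gamma N^{-1/2}+o(1). \]
Since $N$ is arbitrary, $p_1=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We derive a contradiction in three steps.

\emph{Step 1: all but a proportion $o(1)$ of the pairs $x\sim_3y$ have type $3C$, and all but a proportion $o(1)$ of the pairs $x\sim_2y$ have type $4B$.}

Consider $W_3$ and $\Lambda=\{\frac{13}{256}\}$. One step from $x$ leads to a point with image $\bar x^{\bar y}=\bar y^{\bar x}$, which is uniform among the $R_3$-neighbors of $\bar x$. For $k\ge2$, we can thus apply Lemma~\ref{lem:mix} to $(x_0,\bar x_0)$ and $(x_k,\bar x_k)$, conditionally on the points in between. A pair of type $3A$ never maps into $R_2$, so $p_k=o(1)$. By Lemma~\ref{lem:walk}, $p_1=o(1)$.

A pair $x\sim_3y$ has type $3A$, $3C$ or $6A$. In the first and last cases, $(x,x^{\tau_y})$ has type $3A$. This proves the first assertion.

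Next, apply Lemma~\ref{lem:mix} to $(x,\bar x)$ and $(y,\bar y)$, with $x,y$ uniform and $\Lambda=\{\frac1{64}\}$. The case $i=3$ shows that $\Pr(\langle x,y\rangle=\frac1{64})=1-o(1)$. The case $i=2$ then shows the same conditionally on $x\sim_2y$. Such a pair cannot have type $3C$, and the second assertion follows.

\emph{Step 2: choose $c\in X$ uniformly, and then $a,b\in X$ independently and uniformly subject to $c\sim_2a$ and $c\sim_2b$. Then the event $\langle c^{\tau_a},c^{\tau_b}\rangle\ge\frac18$ has probability $\delta=o(1)$.}

Apply Lemma~\ref{lem:mix} to $(c^{\tau_a},\bar a)$ and $(c^{\tau_b},\bar b)$, conditionally on $c$. It shows that this event occurs together with $a\sim_3b$ with probability $\eps_3\delta+o(1)$.

If $a\sim_3b$, then also $a^{\tau_c}\sim_3b$ and $c\sim_2a^{\tau_b}$. The distribution of $(a,b,c)$ is at most $\eps^{-2}$ times the uniform distribution on $X^3$. Under the uniform distribution, each of the five pairs in the hypothesis of Lemma~\ref{lem:local} is uniform on $X^2$. By Step 1, the probability that $a\sim_3b$ while this hypothesis fails is therefore $o(1)$. Lemma~\ref{lem:local} now gives $\eps_3\delta=o(1)$.

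\emph{Step 3: the contradiction.} Consider $W_2$ and $\Lambda=\{\frac18\}$. By Step 1 and Theorem~\ref{thm:NS}(iii), we have $p_1=1-o(1)$.

Fix $k\ge2$. Conditionally on $x_1,\dots,x_{k-1}$, take independent copies $y_1,\dots,y_{13}$ of $x_0$ and $z_1,\dots,z_{13}$ of $x_k$. By Jensen's inequality, used as in the K\H{o}v\'ari--S\'os--Tur\'an theorem, all $169$ pairs $(y_i,z_j)$ have type $2A$ with probability at least $p_k^{169}$. When this happens, two of the $y_i$ or two of the $z_j$ have inner product at least $\frac18$. Otherwise, the vector $v=\sum y_i-\sum z_j$ would satisfy
\[ \kappa(v,v)\le26\,(256+12\cdot13-13\cdot32)<0. \]
By Step 2, it follows that $p_k^{169}\le2\binom{13}2\delta=o(1)$. Lemma~\ref{lem:walk} now gives $p_1=o(1)$, which is the desired contradiction.
\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
\item By Example~\ref{ex:examples}, the exceptions for symmetric and alternating groups in Theorems~\ref{thm:simple} and~\ref{thm:comp} are necessary. So is positive definiteness: the Matsuo algebras of the simple groups $\Sp_{2n}(2)$, $n\geq3$, satisfy all the other axioms.
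\item Let $\mathcal V=\bigoplus_{n\ge0}\mathcal V_n$ be a real vertex operator algebra with $\dim\mathcal V_0=1$, $\mathcal V_1=0$ and a positive definite invariant form. Any set of Ising vectors that is closed under its Miyamoto involutions generates, after rescaling, a Majorana algebra in $\mathcal V_2$ \cite{Miy96,Sak07}. The group generated by these involutions acts on that algebra with central kernel. Hence its composition factors also obey Theorem~\ref{thm:comp}.
\item We have not determined which simple groups smaller than $\M$ have a Majorana representation. Nor does the proof of Theorem~\ref{thm:comp} give the best constant. In view of Theorem~\ref{thm:simple}, it is natural to ask whether $C=|\M|$ suffices.
\end{enumerate}
\end{rem}

\end{document}
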